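\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\iss}{iss}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\pr}{\rightleftarrows}
\newcommand{\prs}[1]{\overset{#1}{\rightleftarrows}}

\begin{document}

\title{Complete intersection quiver settings with arbitrary dimension vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all quiver settings whose semisimple representations are
parametrized by a complete intersection, with no restriction on the quiver,
the dimension vector or the characteristic. Jo\'o characterized the settings
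of this kind with one dimensional vertices by two forbidden descendants. We
prove that the same two descendants suffice for every dimension vector. We also
introduce a new reduction step and list the complete intersection settings with
a vertex of dimension at least two that cannot be simplified. Apart from the
coregular ones, they form four infinite series and eleven sporadic settings.
\end{abstract}

\section{Introduction}

A quiver $Q$ together with a dimension vector $\alpha$ is called a quiver
setting. Its representations form a vector space on which a product of general
linear groups acts by base change, and the affine quotient $\iss_\alpha Q$
classifies the semisimple ones \cite{LP}. These quotients are also the local
models of King's moduli spaces \cite{K,AL}. Hence a classification of the
settings whose quotient has a given local property tells us where that property
holds on any moduli space of quiver representations.

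Bocklandt classified the coregular settings, whose quotient is smooth, by means
of three reduction steps \cite{B1}. For complete intersection (C.I.) settings
there are two partial classifications. Bocklandt \cite{B2} treated symmetric
quivers without loops. Jo\'o \cite{J} treated arbitrary quivers with
$\alpha=(1,\dots,1)$, where the quotient is toric. He showed that such a setting
is a C.I. exactly when neither of two small settings, G1 and G2, is a descendant
of it. In \cite[Sections 1 and 7]{J} he expressed the hope that a short list of
forbidden descendants exists for general $\alpha$. The toric case was studied
further in \cite{DJ}, but to our knowledge the general problem has remained
open.

We solve it here. The main results are in Section \ref{sec:main}. Theorem
\ref{thm:main} says that \emph{an arbitrary quiver setting is a C.I. if and only
if it has no G1 or G2 descendant}. Theorem \ref{thm:list} lists the C.I.
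settings with a vertex of dimension at least two on which all reductions stop.
Exactly one setting in the list is not symmetric.

In Section \ref{sec:bridges} we introduce the contraction of a bridge, a
reduction step that preserves the ring of invariants. It extends to higher
dimensional vertices the contraction of arrows used for toric quiver varieties
in \cite{AS,DJ}, and we borrow from these papers the word tight for the
resulting settings. In Section \ref{sec:rooted} we study settings in which a
one dimensional vertex lies on every cycle. These occur as local quivers of
arbitrary settings and impose strong numerical conditions on them. Section
\ref{sec:examples} presents the list, and Section \ref{sec:tight} shows that the
conditions leave no other possibility. As in \cite{B1} and
\cite[Section 7]{J}, the first of these conditions comes from splitting off one
dimension at a single vertex. The toric case is quoted from \cite{J}.

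We work over an algebraically closed field $k$ of arbitrary characteristic.

\section{Preliminaries}

Let $Q$ be a finite quiver with vertex set $V$; loops and multiple arrows are
allowed. A \emph{walk} is a sequence of consecutive arrows. A \emph{path} is a
walk without repeated vertices, and a \emph{cycle} is a closed walk that passes
through no vertex twice. A quiver is \emph{cyclic} if it consists of a single
cycle, possibly a loop. In a setting $(Q,\alpha)$ vertices of dimension zero are
always deleted. We call a vertex \emph{small} if it has dimension one and
\emph{big} otherwise, and we often write $Q$ for $(Q,\alpha)$. Put
\[
R(Q)=k[\iss_\alpha Q]=k[\Rep_\alpha Q]^{GL_\alpha},\qquad
GL_\alpha=\prod_{v\in V}GL_{\alpha(v)}(k).
\]
Reversing all arrows does not change $R(Q)$, so each statement below has a dual.

\begin{thm}[\cite{LP,Do}]\label{thm:gen}
$R(Q)$ is generated by the coefficients of the characteristic polynomials of the
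matrix products along closed walks.
\end{thm}

If a closed walk passes through a small vertex, then only its trace is needed,
and this trace factors at each visit to that vertex.

The ring $R(Q)$ is multigraded by the degrees in the individual arrows. Write
$R(Q)=P/J$, where $P$ is the polynomial ring on a minimal system of homogeneous
generators. The setting is a \emph{C.I.} if the minimal homogeneous generators
of $J$ form a regular sequence. Equivalently, the local ring at the origin is a
complete intersection, and then so is every local ring of $\iss_\alpha Q$.
Subquivers of a C.I. are C.I.\ \cite{B2}. In any characteristic, the ring of a
subquiver is presented by those generators and relations that have degree zero
in the deleted arrows.

By Theorem \ref{thm:gen}, $R(Q)$ is the tensor product of the rings of the
strongly connected components. Likewise $R(Q)=R(Q_1)\otimes R(Q_2)$ if $Q$ is
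the union of two proper subquivers that have just one small vertex in common. If
there are no such subquivers, $Q$ is \emph{prime}. In both situations $Q$ is a
C.I. if and only if all the factors are.

The Ringel form is
$\chi(\beta,\gamma)=\sum_v\beta(v)\gamma(v)-\sum_{u\to w}\beta(u)\gamma(w)$.
Here and below, sums indexed by $u\to w$ run over arrows. Let $\epsilon_w$ be
the unit vector at $w$, and put
\[
i_\beta(w)=-\chi(\beta,\epsilon_w)=\sum_{u\to w}\beta(u)-\beta(w),\qquad
o_\beta(w)=-\chi(\epsilon_w,\beta)=\sum_{w\to u}\beta(u)-\beta(w),
\]
so that
\begin{equation}\label{eq:chi}
-\chi(\beta,\gamma)=\sum_w\gamma(w)\,i_\beta(w)=\sum_w\beta(w)\,o_\gamma(w).
\end{equation}
We abbreviate $i=i_\alpha$ and $o=o_\alpha$. We also write $I(w)$ for the sum of
$\alpha(u)$ over the arrows $u\to w$ that are not loops, and $O(w)$ for the dual
sum. The reduction steps of \cite{B1} are the following.
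\begin{description}
\item[RI.] If $|V|\ge2$, the vertex $v$ has no loop, and $i(v)\le0$ or
$o(v)\le 0$, \emph{eliminate} $v$: delete it, and add an arrow $u\to w$ for each
pair of arrows $u\to v\to w$.
\item[RII.] Delete the loops at a small vertex.
\item[RIII.] If $v$ has dimension $n\ge2$, exactly one loop, and $I(v)=1$,
delete the loop and replace the other arrow ending at $v$ by $n$ copies. Proceed
dually if $O(v)=1$. Afterwards RI applies at $v$.
\end{description}
These steps change $R(Q)$ only by free variables, in any characteristic. For RI,
multiplying matrices maps the old representation space onto the new one. For
RIII, if $L$ is the loop and $b$ the arrow, sending $(L,b)$ to
$b,Lb,\dots,L^{n-1}b$ and the characteristic polynomial of $L$ is a dominant
map. So in both cases the induced map on invariants is injective. It is
surjective by Theorem \ref{thm:gen} and the Cayley--Hamilton theorem.

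A dimension vector is \emph{simple} if it is that of a simple representation.
It is \emph{elementary} if it equals $\epsilon_v$ for a vertex $v$ without
loops. Supports are regarded as full subquivers, and $\beta<\alpha$ means
$\beta\le\alpha$ and $\beta\ne\alpha$. The next two theorems are due to Le Bruyn
and Procesi \cite{LP}, and to Domokos and Zubkov \cite{DZ} in positive
characteristic.

\begin{thm}\label{thm:simple}
A dimension vector $\beta\neq0$ is simple if and only if one of the following
holds:
\begin{itemize}
\item[(a)] $\beta$ is elementary;
\item[(b)] $\supp\beta$ is cyclic and $\beta=1$ on it;
\item[(c)] $\supp\beta$ is strongly connected and not cyclic, and
$i_\beta,o_\beta\ge0$.
\end{itemize}
In that case $\dim\iss_\beta Q=1-\chi(\beta,\beta)$. In cases (b) and (c) there
are infinitely many non-isomorphic simple representations of dimension vector
$\beta$.
\end{thm}

\begin{rem}\label{rem:back}
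The characteristic vector of the vertex set of a cycle is simple. If $\beta$ is
simple and not elementary, then $i_\beta,o_\beta\ge0$ on all of $V$. If moreover
$i_\beta$ or $o_\beta$ vanishes on $S=\supp\beta$, then $S$ is cyclic. Indeed,
let $w\in S$ have minimal $\beta(w)$ and $i_\beta(w)=0$. Then $w$ receives
exactly one arrow from $S$, and $\beta$ is again minimal at its starting vertex.
Walking backwards we find a cycle whose vertices receive no other arrow from
$S$. By strong connectedness this cycle is $S$.
\end{rem}

A \emph{decomposition} of $\alpha$ is an expression $\alpha=\sum m_j\gamma_j$
with $m_j\geq1$ and $\gamma_j$ simple, in which no elementary vector is listed
twice. The decompositions are exactly the types of the semisimple
representations. The \emph{local quiver} of a decomposition has a vertex of
dimension $m_j$ for each $\gamma_j$, and $\delta_{jl}-\chi(\gamma_j,\gamma_l)$
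arrows from $\gamma_j$ to $\gamma_l$.

\begin{thm}\label{thm:local}
Near a point of a given type, $\iss_\alpha Q$ is \'etale isomorphic to the
quotient of the corresponding local quiver near the origin. In particular the
local ring at this point is a complete intersection if and only if the local
quiver is a C.I.
\end{thm}

The \emph{trivial} decomposition $\sum\alpha(v)\epsilon_v$ has local quiver $Q$
itself. It is the type of the $GL_\alpha$-fixed representations, in which loops
are scalar and all other arrows are zero. These give a closed irreducible subset
$Z(Q)\subseteq\iss_\alpha Q$ whose dimension is the number of loops of $Q$.

The \emph{size} of a setting is the pair
$(\sum\alpha(v)^2,\text{ number of arrows})$, ordered lexicographically. A
nontrivial local quiver has smaller size than $Q$, since $\sum m_j^2$ is the
dimension of the stabilizer.

\begin{defn}[\cite{J}]
A \emph{descendant} of $Q$ is a setting obtained from $Q$ by a sequence of steps
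RI--RIII, passages to subquivers and passages to local quivers. The setting G1
has two small vertices, with two arrows in one direction and three in the other.
The setting G2 has three small vertices $v_1,v_2,v_3$, with two arrows from
$v_j$ to $v_{j+1}$ for each $j$ modulo $3$.
\end{defn}

All descendants of a C.I. are C.I. When all vertices are small, Jo\'o's step RIV
identifies two vertices joined by arrows in both directions, provided that there
is exactly one path between them in some direction, or exactly two in each
direction.

\begin{thm}[{\cite[Section 6]{J}}]\label{thm:joo}
Suppose that all vertices of $Q$ are small. Then $Q$ is a C.I. if and only if it
has no G1 or G2 descendant. The step RIV does not affect whether $Q$ is a C.I.
If $Q$ is a strongly connected prime C.I. to which none of RI--RIV applies, then
it is a single vertex without loops.
\end{thm}

This is stated in characteristic zero in \cite{J}. It holds in every
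characteristic, because the number of minimal relations of a monomial ring is a
count of equivalence classes of monomials that does not involve the field
\cite[Section 5]{J}.

We will mostly use one kind of decomposition. Write a dimension vector $\delta$
as a sum of as few simple vectors as possible, collect equal elementary
summands, and list each remaining summand separately with multiplicity one. We
call the result a \emph{short decomposition} of $\delta$.

\begin{lem}\label{lem:short}
The only cycles in the local quiver of a short decomposition are loops at small
vertices.
\end{lem}

\begin{proof}
Big vertices of the local quiver are elementary vectors, so they have no loops.
Let $\gamma_1\to\dots\to\gamma_r\to\gamma_1$ be a cycle with $r\ge2$. We get a
contradiction by showing that $\gamma=\gamma_1+\dots+\gamma_r$ is simple. Its
support is strongly connected. A term of $i_\gamma(w)=\sum_l i_{\gamma_l}(w)$ is
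negative only if $\gamma_l=\epsilon_w$ is elementary. This happens for at most
one $l$, the term is $-1$, and then
$i_{\gamma_{l-1}}(w)=-\chi(\gamma_{l-1},\gamma_l)\ge1$. Hence $i_\gamma\ge0$,
and dually $o_\gamma\ge0$. If $\supp\gamma$ is cyclic, its characteristic vector
is orthogonal to all vectors supported on it, so it is not among the $\gamma_l$.
Then the $\gamma_l$ are distinct elementary vectors and $\gamma=1$ on its
support.
\end{proof}

Let $\beta<\alpha$ be simple and fix a short decomposition
$\alpha-\beta=\sum m_j\gamma_j$. Unless $\beta$ is elementary and occurs among
the $\gamma_j$, the expression $\beta+\sum m_j\gamma_j$ is a decomposition of
$\alpha$. We write $Q[\beta]$ for its local quiver, with all loops removed by
RII. Every cycle of $Q[\beta]$ passes through the small vertex $\beta$. Since
$m_j>1$ implies $\chi(\gamma_j,\gamma_j)=1$, the functions $i,o$ of $Q[\beta]$
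are given by
\begin{equation}\label{eq:io}
i(\gamma_j)=-\chi(\alpha-\gamma_j,\gamma_j)-1,\qquad
o(\gamma_j)=-\chi(\gamma_j,\alpha-\gamma_j)-1 .
\end{equation}
For an elementary $\gamma_j=\epsilon_w$ these are the values $i(w)$ and $o(w)$
of $Q$.

\section{Bridges and tight quiver settings}\label{sec:bridges}

\begin{defn}
Let $p\colon x\to h_1\to\dots\to h_r\to y$, with $r\ge0$, be a path in which
$x,y$ are small and the vertices of $H=\{h_1,\dots,h_r\}$ are big. We call $p$ a
\emph{bridge} if there is a partition $V=V_x\sqcup H\sqcup V_y$, with $x\in V_x$
and $y\in V_y$, such that the arrows of $p$ are the only arrows that start in
$V_x\cup H$ and end in $H\cup V_y$.

The \emph{contraction} $Q/p$ is formed as follows. Delete the first and the last
arrow of $p$ (these coincide if $r=0$), identify $x$ and $y$ to one small vertex
$z$, and lower the dimension of each $h_j$ by one. For every arrow $u\to h_j$
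not in $p$ add an arrow $u\to z$, and for every arrow $h_j\to w$ not in $p$ add
an arrow $z\to w$. We call this step \textbf{RV}.
\end{defn}

For example, take a vertex $h$ of dimension two, single arrows $x\to h\to y$ and
double arrows $y\to h\to x$. This setting is prime and none of RI--RIII applies,
but RV turns it into a setting with two small vertices.

\begin{lem}\label{lem:RV}
If $p$ is a bridge, then $R(Q)\cong R(Q/p)$.
\end{lem}

\begin{proof}
For a walk $q$ from $x$ to $y$, let $f_q$ be the product of the matrices along
$q$, which is a scalar. Let $U\subseteq\Rep_\alpha Q$ be the set where
$f_p\neq0$. On $U$ the space at $h_j$ is the direct sum of the image of the part
of $p$ before $h_j$ and the kernel of the part after $h_j$.

Let $S\subseteq U$ consist of the representations in which the first arrow of
$p$ is the column $(1,0,\dots,0)^t$, the last is the row $(1,0,\dots,0)$, and
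the others are block diagonal with first block $1$. Splitting the remaining
matrices into blocks identifies $S$ with the representation space of $Q/p$.
Choosing bases adapted to the direct sums moves any point of $U$ into $S$, and
locally on $U$ this can be done by a morphism. A base change that takes a point
of $S$ into $S$ is block diagonal at each $h_j$, and acts by the same scalar at
$x$, at $y$ and on all first blocks. These base changes form the group of $Q/p$.
Therefore restriction gives $k[U]^{GL_\alpha}\cong R(Q/p)$.

It remains to show that an invariant $f/f_p^m$ on $U$ is a polynomial. Add an
arrow $y\to x$ with coordinate $b$. Then $b^mf$ is invariant. By Theorem
\ref{thm:gen} it is a polynomial in the $bf_q$ with coefficients in $R(Q)$,
which we may take homogeneous of degree $m$. Every walk $q$ from $x$ to $y$ in
$Q$ runs along the whole of $p$ when it leaves $V_x$ for the last time. So $f_p$
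divides each $f_q$, and $f_p^m$ divides $f$.
\end{proof}

We call a setting \emph{admissible} if it is strongly connected, has at least
two vertices, and neither RI nor RIII applies at a big vertex. The last
condition says that $i(v),o(v)\ge1$ at every big vertex $v$, and
$i(v),o(v)\ge2$ if $v$ also has a loop.

\begin{lem}\label{lem:adm}
Let $p$ be a bridge of an admissible setting $Q$. At the vertices other than $x$
and $y$, contracting $p$ changes neither $i$, nor $o$, nor the number of loops.
The setting $Q/p$ is admissible, unless its only vertex is $z$.
\end{lem}

\begin{proof}
The first claim is immediate from the construction, so only strong connectedness
needs proof. A walk of $Q$ between vertices outside $H$ gives a walk of $Q/p$ if
we drop the arrows of $p$ and reroute through $z$ the other arrows meeting $H$.
If $r\ge1$, then $I(h_1),O(h_r)\ge3$ in $Q$. So there are arrows from $V_y$ to
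$h_1$ and from $h_r$ to $V_x$, and they connect $H$ to the rest of $Q/p$.
\end{proof}

\begin{lem}\label{lem:detect}
Let $Q$ be admissible and let $\beta<\alpha$ be simple with support $S\ne Q$.
Then $-\chi(\beta,\alpha-\beta)\ge1$. If equality holds, there is a bridge whose
last arrow leaves $S$ and whose vertices, except the last, lie in $S$.
\end{lem}

\begin{proof}
If $\beta=\epsilon_u$ is elementary, then
$-\chi(\beta,\alpha-\beta)=o(u)+1\ge1$. In case of equality $u$ is small and
$O(u)=1$, so the arrow starting at $u$ is a bridge with $V_x=\{u\}$.

Otherwise all terms of
$-\chi(\beta,\alpha-\beta)=\sum_w(\alpha-\beta)(w)\,i_\beta(w)$ are nonnegative.
Some arrow $u\to y$ leaves $S$, and it contributes $\beta(u)\alpha(y)\geq1$.
Suppose that the sum is $1$. Then this is the only arrow leaving $S$, we have
$\beta(u)=\alpha(y)=1$, and $i_\beta(w)=0$ for every $w\in S$ with
$\beta(w)<\alpha(w)$. So a big vertex $w\in S$ with $\beta(w)=1$ receives
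exactly one arrow from $S$, and $\beta=1$ at the start of that arrow.

Walk backwards from $u$ along these arrows as long as the current vertex is big.
If we never stop, then $S$ is a cyclic quiver of big vertices, as in Remark
\ref{rem:back}. Then $\chi(\beta,\beta)=0$, and
$-\chi(\beta,\alpha-\beta)=\sum_{w\in S}o(w)\ge2$ by admissibility, a
contradiction. So we stop at a small vertex $x$. The path from $x$ to $y$ that
we found is a bridge, with $V_y=V\setminus S$.
\end{proof}

\begin{defn}
A strongly connected setting is \emph{tight} if
$-\chi(\beta,\alpha-\beta)\ge2$ and $-\chi(\alpha-\beta,\beta)\ge2$ for every
simple $\beta<\alpha$.
\end{defn}

In a tight setting with at least two vertices, $i(w),o(w)\ge1$ at every vertex
$w$ without loops. A single vertex of dimension $n\ge2$ with $l$ loops is tight
unless $l\le1$ or $n=l=2$, since there $-\chi(m,n-m)=(l-1)m(n-m)$.

\begin{prop}\label{prop:tight}
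An admissible setting without bridges is tight.
\end{prop}

\begin{proof}
Suppose not. By duality we may assume that $-\chi(\beta,\alpha-\beta)\le1$ for a
simple $\beta<\alpha$. By Lemma \ref{lem:detect}, $\beta$ has full support. By
Lemma \ref{lem:short}, the local quiver of a short decomposition of
$\alpha-\beta$ has a vertex $\gamma$ that receives no arrow from the other
vertices. Using $i_\beta\geq0$ we get
\[
-\chi(\alpha-\gamma,\gamma)\le-\chi(\beta,\gamma)\le-\chi(\beta,\alpha-\beta)\le1 .
\]
By the dual of Lemma \ref{lem:detect}, $\gamma$ has full support too. As
$\beta+\gamma\le\alpha$, all vertices are big. Hence $i\ge1$ everywhere, and $Q$
is not cyclic.

We have $\sum_w(\alpha-\gamma)(w)\,o_\gamma(w)\le1$, and $o_\gamma\ne0$ by
Remark \ref{rem:back}. Since $\alpha-\gamma\ge\beta$, some vertex has $\beta=1$.
Walking backwards from it as in Remark \ref{rem:back}, we reach a vertex $w_0$
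with $\beta(w_0)=1$ and $i_\beta(w_0)>0$. On the other hand
$\sum_w i_\beta(w)\le-\chi(\beta,\alpha-\beta)\le1$. So $-\chi(\beta,\beta)=1$
by \eqref{eq:chi}, and
\[
\sum_w\beta(w)\,o(w)=-\chi(\beta,\alpha)\le2 .
\]
By admissibility $Q$ has two vertices and no loops, and $\beta=(1,1)$. Since
$\chi(\beta,\beta)=-1$, there are three arrows. In one direction there is just
one arrow $u\to w$, and then $o(u)+i(w)=0$, a contradiction.
\end{proof}

\section{Quiver settings with a small vertex on every cycle}\label{sec:rooted}

The following lemma, a relative of \cite[Lemma 6.3]{J}, is the only direct
obstruction that we need. It applies in particular to G1 and G2.

\begin{lem}\label{lem:23}
Let $y\ne z$ be small vertices of a setting $T$ such that $T-z$ has no cycles.
If there are at least two paths between $y$ and $z$ in one direction and at
least three in the other, then $T$ is not a C.I.
\end{lem}

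\begin{proof}
Combining the paths gives six distinct cycles. The multidegree of an invariant
is a nonnegative circulation on the arrows, and a cycle is not the sum of two
nonzero such circulations. So the six traces belong to a minimal system of
homogeneous generators. Write $R(T)=P/J$ accordingly. Then
$J\subseteq\mathfrak m^2$, where $\mathfrak m$ is the ideal generated by the
variables. The six traces form a $2\times3$ matrix of rank one, so the three
$2\times2$ minors of the corresponding variables lie in $J$. They are linearly
independent modulo $\mathfrak m^3\supseteq\mathfrak mJ$, hence they are part of
a minimal homogeneous generating system of $J$. But they generate an ideal of
height two, so they are not a regular sequence.
\end{proof}

We say that $T$ is \emph{rooted} at a small vertex $z$ if $T$ has no loops,
$T-z$ has no cycles, $i,o\ge0$ at the other small vertices, and $i,o\ge1$ at the
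big vertices. For $w\ne z$, write the number of paths from $z$ to $w$ as
$\alpha(w)+e^-(w)$, and the number of paths from $w$ to $z$ as
$\alpha(w)+e^+(w)$. Then
\begin{equation}\label{eq:e}
e^-(w)=i(w)+\sum_{u\to w,\ u\ne z}e^-(u),\qquad
e^+(w)=o(w)+\sum_{w\to u,\ u\ne z}e^+(u).
\end{equation}
In particular $e^-\ge i\ge0$ and $e^+\ge o\ge0$.

Suppose that $z$ is the only neighbour of each of the other small vertices, and
that $T$ has a big vertex. Take a cycle through a big vertex, with
characteristic vector $\beta$. All its vertices except $z$ are big. Let $T'$ be
the local quiver of $\beta+\sum_{w\ne z}(\alpha-\beta)(w)\,\epsilon_w$, with the
loops deleted. Away from $\beta$ it has the same vertices, arrows and functions
$i,o$ as $T$ has away from $z$. So it is rooted at $\beta$, and by \eqref{eq:e}
it has the same functions $e^\pm$. We say that $T'$ is obtained by
\emph{peeling} $T$.

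\begin{lem}\label{lem:rooted}
Let $T$ be a C.I. rooted at $z$. If $w\ne z$ and $i(w),o(w)\ge1$, then
$e^-(w)=e^+(w)=1$.
\end{lem}

\begin{proof}
We use induction on the size. Suppose first that some $y\ne z$ has $i(y)=0$ or
$o(y)=0$. Then $y$ is small and $y\ne w$. Apply RI at $y$ and delete the new
loops at $z$. At the remaining vertices of $T-z$ this preserves $e^\pm$ and does
not decrease $i$ or $o$, so the induction hypothesis applies.

Otherwise $e^\pm\ge1$ everywhere. Lemma \ref{lem:23} gives $e^\pm(y)=1$ for
every small $y\ne z$, and by \eqref{eq:e} the only neighbour of such a vertex is
$z$. If $w$ is small we are done. If it is big, we peel $T$ and apply the
induction hypothesis.
\end{proof}

We call a setting \emph{weakly C.I.} if all its proper subquivers and all its
nontrivial local quivers are C.I.

\begin{lem}\label{lem:star}
Let $T$ be rooted at $z$, with $i,o\ge1$ on $T-z$. Suppose that $T$ is a C.I.,
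or that it is weakly C.I. and has a big vertex. Then $T-z$ has no arrows, and
each $w\ne z$ is joined to $z$ by $\alpha(w)+1$ arrows in each direction.
\end{lem}

\begin{proof}
By \eqref{eq:e} the claim is that $e^\pm=1$ everywhere. For a C.I. this is Lemma
\ref{lem:rooted}. So let $T$ be weakly C.I. with a big vertex $w$.

Assume that a small $y\ne z$ has $e^-(y)\ge2$ or $e^+(y)\ge2$. By Lemma
\ref{lem:23} the union of the cycles through $y$ is not a C.I., so it is all of
$T$. By duality we may assume that $w$ lies on a path from $y$ to $z$. Choose
two paths from $z$ to $y$, one path from $y$ to $w$ in $T-z$, and three paths
from $w$ to $z$. Their union is not a C.I. either, so it is $T$. But then the
vertex $t$ following $y$ on the chosen path has $I(t)=1$, contrary to
$i(t)\ge1$.

Thus $e^\pm=1$ at the small vertices, and we can peel $T$. The result is a C.I.,
and Lemma \ref{lem:rooted} applied to it finishes the proof.
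\end{proof}

\begin{prop}\label{prop:key}
Let $Q$ be tight and weakly C.I. Assume that no small vertex has a loop, and
that no small vertex lies on every cycle. Let $\beta<\alpha$ be simple, put
$\delta=\alpha-\beta$, and let $K$ be a connected component of $\supp\delta$
that contains an arrow. Then $K$ is strongly connected, and there is a simple
$\gamma\le\delta$ with support $K$ such that
\[
-\chi(\beta,\gamma)=-\chi(\gamma,\beta)=2 .
\]
If $K$ is not cyclic, then every $w\in K$ with $\gamma(w)<\delta(w)$ has no loop
and satisfies
\[
i_\gamma(w)=0,\qquad i_\beta(w)=o_\beta(w)=\delta(w)-\gamma(w)+1\ge2 .
\]
\end{prop}

\begin{proof}
Take a short decomposition $\delta=\sum m_j\gamma_j$. In its local quiver some
$\gamma_l$ receives no arrow from the other vertices. If $\beta$ were elementary
and among the $\gamma_j$, we would get $-\chi(\alpha-\gamma_l,\gamma_l)\le0$,
contrary to tightness. So $Q[\beta]$ is defined. It comes from a nontrivial
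decomposition, since it has a small vertex on every cycle and $Q$ does not.
Hence it is a C.I. By \eqref{eq:io} and tightness, Lemma \ref{lem:star} applies
to it and gives
\[
\chi(\gamma_j,\gamma_l)=0\quad(j\ne l),\qquad
-\chi(\beta,\gamma_j)=-\chi(\gamma_j,\beta)=m_j+1 .
\]
If all the $\gamma_j$ supported in $K$ were elementary, $K$ would have no
arrows. So one of them, say $\gamma$, is not elementary, and it has multiplicity
one. By \eqref{eq:chi}, the nonnegative functions $i_\gamma$ and $o_\gamma$
vanish on the support of every other summand. Hence no arrow joins $\supp\gamma$
to the rest of $\supp\delta$, and $\supp\gamma=K$.

If a second non-elementary summand is supported in $K$, its support is $K$ as
well. Then $i_\gamma=0$ on $K$, and $K$ is cyclic by Remark \ref{rem:back}.
Otherwise the remaining summands supported in $K$ are elementary vectors
$\epsilon_w$ with multiplicities $\delta(w)-\gamma(w)$, and the displayed
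equations give the last claim.
\end{proof}

\section{Some complete intersection quiver settings}\label{sec:examples}

In the list below a vertex is denoted by its dimension, with a superscript
$\circ$ for each loop. The symbol $\pr$ stands for one arrow in each direction,
and $\prs{m}$ for $m$ arrows in each direction. There are four series,
\[
\begin{array}{ll}
F_1(n)\colon\ 1\prs{n+1}n, &
F_2(n)\colon\ 1\prs{2}n^\circ,\\[4pt]
F_3(n)\colon\ \text{vertices $1,n,n$, any two joined by $\pr$},\quad &
F_4(n)\colon\ 1\prs{2}n\pr(n-1),
\end{array}
\]
and eleven sporadic settings. Nine of these are
\[
\begin{array}{lll}
E_1\colon\ 2^{\circ\circ\circ}, & E_2\colon\ 2^{\circ\circ}\pr1, &
E_3\colon\ 1\pr2^\circ\pr1,\\[3pt]
E_5\colon\ 2^\circ\pr2^\circ,\quad & E_6\colon\ 2^\circ\pr2\pr1,\quad &
E_7\colon\ 1\pr2\pr2\pr1,\\[3pt]
E_8\colon\ 3^{\circ\circ}, & E_9\colon\ 3^\circ\pr2, &
E_{10}\colon\ 2\pr3\pr2 .
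\end{array}
\]
In $E_4$ a vertex of dimension two is joined by $\pr$ to each of three small
vertices. Finally, $E_{11}$ has two vertices $v,v'$ of dimension two, two small
vertices $y,y'$, and the six arrows
\[
v\pr v',\qquad v\to y\to v'\to y'\to v .
\]
In characteristic zero the symmetric settings without loops fall under
\cite{B2}, and $E_1$ and $E_8$ are well known hypersurfaces of matrix invariant
theory. We give a proof that is valid in every characteristic.

\begin{lem}\label{lem:det}
Let $v$ be a vertex without loops such that $I(v)=\alpha(v)+1$. Assume that for
every vertex $u$ there are as many arrows $u\to v$ as $v\to u$. Let $Q'$ be
obtained by eliminating $v$ as in RI. Then $Q$ is a C.I. if and only if $Q'$ is.
\end{lem}

\begin{proof}
The new arrows of $Q'$ are the blocks of a square matrix of size $\alpha(v)+1$.
By the symmetry assumption its determinant $d$ is an invariant. Multiplying
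matrices maps the representation space of $Q$ onto the hypersurface $d=0$. The
induced map $R(Q')\to R(Q)$ is surjective by Theorem \ref{thm:gen}, and its
kernel is $dR(Q')$ because $d$ is irreducible. A local ring is a complete
intersection if and only if its quotient by a regular element of the maximal
ideal is one \cite[Theorem 2.3.4]{BH}.
\end{proof}

\begin{prop}\label{prop:examples}
The settings $F_1(n),\dots,F_4(n)$ for $n\ge2$ and $E_1,\dots,E_{11}$ are C.I.
So are the one vertex settings $n$, $n^\circ$ and $2^{\circ\circ}$.
\end{prop}

\begin{proof}
Write $Q\leadsto Q'$ for an elimination as in Lemma \ref{lem:det}, ignoring
loops at small vertices. For $n\ge1$ the setting $F_1(n)$ leads to a single
small vertex. Up to a loop $F_2(1)$ is $F_1(1)$. Moreover
\[
F_4(n+1)\leadsto F_2(n),\qquad F_4(n+1)\leadsto F_2(n+1),\qquad
F_3(n)\leadsto F_2(n)
\]
for $n\ge1$, which settles the four series by induction. Next,
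\begin{gather*}
E_4\leadsto F_3(1),\qquad E_4\leadsto E_3\leadsto E_2\leadsto E_1,\qquad
E_7\leadsto E_3,\qquad E_7\leadsto E_6\leadsto E_5,\\
E_{10}\leadsto E_5,\qquad E_{10}\leadsto E_9\leadsto E_8 .
\end{gather*}
The rings of $n$ and $n^\circ$ are polynomial rings, and $2^{\circ\circ}$ is a
subquiver of $E_1$.

There remains $E_{11}$. Let $Y^*$ denote the adjugate of a $2\times2$ matrix
$Y$. Let $Y_1,Y_2,Y_3^*,Y_4^*$ be the matrices of the paths $v\to v'$,
$v\to y\to v'$, $v'\to v$ and $v'\to y'\to v$. Put $q_j=\det Y_j$ and
$q_{jl}=\Tr(Y_j^*Y_l)$, and let $\Lambda$ be the algebra they generate. Note
that $q_2=q_4=0$. The matrices
\[
\Gamma_j=\begin{pmatrix}0&Y_j^*\\Y_j&0\end{pmatrix}
\quad\text{satisfy}\quad
\Gamma_j^2=q_j,\qquad\Gamma_j\Gamma_l+\Gamma_l\Gamma_j=q_{jl}.
\]
So the $\Lambda$-algebra they generate is spanned by the sixteen products with
increasing indices. In particular the eigenvalues of
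$\Gamma_1\Gamma_2\Gamma_3\Gamma_4$ are integral over $\Lambda$, and hence so is
$\tau=\Tr(Y_1^*Y_2Y_3^*Y_4)$.

Every closed walk passes through $v$, and its matrix there is the upper left
block of a product of the $\Gamma_j$. Its trace therefore lies in
$\Lambda+\Lambda\tau$, and its determinant is a monomial in the $q_j$. Thus
$R(E_{11})\subseteq\Lambda[\tau]$. Give $Y_1,Y_2$ degree $1$ and $Y_3,Y_4$
degree $-1$. The elements of $\Lambda[\tau]$ are invariant under
$SL_2\times SL_2$ and under base change at $y$ and $y'$. So $R(E_{11})$ is the
degree zero part $\Lambda_0[\tau]$.

The algebra $\Lambda_0$ is generated by $q_{13},q_{14},q_{23},q_{24}$ and the
four products $q_1q_3$, $q_{12}q_{34}$, $q_1q_{34}$, $q_{12}q_3$. It is thus a
quotient of the seven dimensional normal domain
$k[t_1,\dots,t_8]/(t_1t_2-t_3t_4)$. Since
$\dim\Lambda_0=\dim R(E_{11})=1-\chi(\alpha,\alpha)=7$, it is equal to this
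domain. By normality the minimal polynomial $\mu$ of $\tau$ has coefficients in
$\Lambda_0$. So $R(E_{11})\cong\Lambda_0[t]/(\mu)$ is a complete intersection.
\end{proof}

\section{Tight quiver settings with a big vertex}\label{sec:tight}

\begin{thm}\label{thm:tight}
Let $Q$ be tight, prime and weakly C.I., with a big vertex and with no loops at
small vertices. Then $Q$ is one of $F_1(n),\dots,F_4(n)$ with $n\ge2$, or one of
$E_1,\dots,E_{11}$. In particular $Q$ is a C.I.
\end{thm}

\begin{proof}
If a small vertex lies on every cycle, then $Q$ is rooted at it, and $Q=F_1(n)$
by Lemma \ref{lem:star} and primeness. So we may assume that Proposition
\ref{prop:key} applies. By tightness $Q$ has an arrow and is not cyclic.

\medskip\noindent\emph{Step 1: big vertices.}
Let $v$ have dimension $n\ge2$ and $l$ loops. Apply Proposition \ref{prop:key}
with $\beta=\epsilon_v$ and $K=Q$. Suppose that $\gamma(w)<\delta(w)$ for some
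$w$. As $w$ has no loop and $m=i_\beta(w)=o_\beta(w)\ge2$, we have $w\neq v$,
and there are $m$ arrows in each direction between $v$ and $w$. From
$i_\gamma(w)=0$ we get $\gamma(w)\ge m\gamma(v)$. Hence
\[
2=o_\gamma(v)\ge m\gamma(w)-\gamma(v)\ge(m^2-1)\gamma(v)\ge3,
\]
which is absurd. So $\gamma=\alpha-\epsilon_v$, and
\begin{equation}\label{eq:big}
I(v)=O(v)=2-(l-1)(n-1).
\end{equation}

\noindent\emph{Step 2: small vertices.}
Let $x$ be small. The quiver $K=Q-x$ is connected by primeness, and it contains
a cycle. Proposition \ref{prop:key} with $\beta=\epsilon_x$ shows that it is
strongly connected. Consequently:
\begin{itemize}
\item[(A)] If $W$ is a nonempty set of vertices, $x\notin W$ is small, and all
arrows entering $W$ from outside start at $x$, then $V=W\cup\{x\}$.
\end{itemize}
If $l\ge2$ in \eqref{eq:big}, then $(n,l,I(v))$ is $(2,3,0)$, $(3,2,0)$ or
$(2,2,1)$. So $Q$ is $E_1$, $E_8$ or, by (A), $E_2$. From now on each vertex has
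at most one loop.

Suppose that $K=Q-x$ is cyclic. Then $\gamma=1$ on $K$, so two arrows start at
$x$ and two end there. If $K$ is a loop, then $Q=F_2(n)$. Otherwise
$\sum_{w\in K}i(w)=\sum_{w\in K}o(w)=2$. By tightness $K$ has two vertices
$v,w$, with $i=o=1$ at both. Then $x$ is joined to $v$ by
$\alpha(v)-\alpha(w)+1$ arrows in each direction, and to $w$ by
$\alpha(w)-\alpha(v)+1$. So $Q$ is $F_3(n)$ or $F_4(n)$.

We may now assume that $Q-x$ is not cyclic for any small $x$. We have
$\sum_{x\to w}\gamma(w)=\sum_{w\to x}\gamma(w)=2$. If $\gamma(w)<\alpha(w)$ for
some $w\neq x$, then $w$ has no loop and is joined to $x$ by
$\alpha(w)-\gamma(w)+1\ge2$ arrows in each direction. This forces $\gamma(w)=1$
and $\alpha(w)=2$, and $x$ has no other arrows. As $I(w)=O(w)=3$, the set
$\{x,w\}$ is entered by a single arrow, which starts at a small vertex. By (A),
$Q=F_4(2)$, but there $Q-x$ is cyclic. Hence $\gamma=\alpha-\epsilon_x$ and
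$I(x)=O(x)=2$.

\medskip\noindent\emph{Step 3: cycles.}
At this point every vertex $v$ either has no loop and
$I(v)=O(v)=\alpha(v)+1$, or is big with one loop and $I(v)=O(v)=2$. It follows
that:
\begin{itemize}
\item[(B)] For an arrow $u\to w$ we have $|\alpha(u)-\alpha(w)|\le1$. If
$\alpha(u)>\alpha(w)$, it is the only arrow ending at $w$. If
$\alpha(u)<\alpha(w)$, it is the only arrow starting at $u$.
\end{itemize}
Let $n$ be the largest dimension of a vertex. For $n\ge4$ neither $2$ nor $n+1$
is a sum of terms $n-1$ and $n$, so $n\le3$. At least two arrows, counting a
loop, start at every vertex of dimension $n$.

Let $c$ be a cycle of length at least two through a vertex $v$ of dimension $n$,
and let $\beta$ be its characteristic vector. The support of $\alpha-\beta$ is
obtained by deleting the small vertices of $c$. Let $K$ be its component
containing $v$. A \emph{side arrow} is an arrow that starts on $c$ and does not
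belong to $c$. Then $i_\beta(w)$ is the number of side arrows ending at $w$. An
arrow entering $K$ from outside starts at a small vertex of $c$, so it belongs
to $c$ or is a side arrow.

A side arrow that starts in $K$ starts at a big vertex. By (B) it cannot end at
a small vertex of $c$, so it ends in $K$. In particular $K$ contains an arrow.
The equation $\sum_{w\in K}\gamma(w)i_\beta(w)=2$ of Proposition \ref{prop:key},
together with the last claim of that proposition, gives:
\begin{itemize}
\item[(C)] At most two side arrows end in $K$.
\item[(D)] If $K$ is not cyclic and a vertex $t\in K$ with
$(\alpha-\beta)(t)=2$ receives exactly one side arrow, then no other side arrow
ends in $K$.
\end{itemize}

\noindent\emph{Step 4: the case $n=3$.}
Exactly two arrows start at any vertex $v$ of dimension three. Either both go to
vertices of dimension two, or one does and the other is a loop. The dual
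statement holds for the arrows ending at $v$. Let $v\to w$ be an arrow with
$\alpha(w)=2$, let $v\to t$ be the other arrow starting at $v$, and let $c$ be a
cycle through $v\to w$. Both arrows lie in $K$, so $K$ is not cyclic.

If $t\ne v$, then by (B) $t$ receives no other arrow and is not on $c$. If
$t=v$, the only other arrow ending at $t$ belongs to $c$. In both cases (D)
applies, and $v\to t$ is the only side arrow ending in $K$. Hence just one arrow
starts at $w$. It ends at a vertex $v'$ of dimension three, which lies on $c$
and in $K$. A side arrow starts at $v'$, so $v'=v$.

Thus each such $w$ is joined to $v$ by $\pr$ and has no other arrows. Since
$I(v)=O(v)$, the setting is $E_9$ or $E_{10}$.

\medskip\noindent\emph{Step 5: the case $n=2$.}
Now each vertex of $c\cap K$ is the start of a side arrow ending in $K$. At a
big vertex there start either three arrows, none going to another big vertex, or
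two arrows, exactly one going to another big vertex.

Suppose that three arrows start at $v$. Let $v\to y$ be one of them with $y$
small, and let $c$ be a cycle through it. By (C), the two side arrows starting
at $v$ are the only ones ending in $K$. So $c\cap K=\{v\}$, and the only arrow
entering $K$ is the arrow $x\to v$ of $c$. By (A), $V=K\cup\{x\}$, and therefore
$y=x$. By (B), each such $y$ is joined to $v$ by $\pr$ and has no other arrows.
Since $I(v)=O(v)$, the setting is $E_3$ or $E_4$.

Otherwise every big vertex has an arrow to another one, so there is a cycle of
big vertices of length at least two. For this cycle $K=Q$, so by (C) it has the
form $v\pr v'$. If both $v$ and $v'$ have a loop, then $Q=E_5$. If exactly one
does, then $Q=E_6$ by (A). If neither does, their remaining arrows are
\[
x\to v\to y,\qquad x'\to v'\to y',
\]
with $x,x',y,y'$ small. By (B), $x\ne x'$ and $y\ne y'$.

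Let $c$ be a shortest cycle through $v\to y$. If it passes through $v'$, it ends
with $x'\to v'\to v$. So in any case $y'\notin c$ by (B). Hence $K$ contains
$v,v',y'$ and is not cyclic.
\begin{itemize}
\item If $v'\notin c$, then $x'\notin c$ by (B), and (D) applies with $t=v'$. So
$c\cap K=\{v\}$ and the only arrow entering $K$ is $x\to v$. By (A), $y=x$.
\item If $v'\in c$, then by (C) the side arrows ending in $K$ are $v\to v'$ and
$v'\to y'$. So $c\cap K=\{v,v'\}$ and the only arrow entering $K$ is $x'\to v'$.
By (A), $y=x'$.
\end{itemize}
In both cases the set $\{v,v',y\}$ is entered by a single arrow, which starts at
the other one of $x,x'$. By (A) this is the only remaining vertex, so it equals
$y'$. We obtain $E_7$ in the first case and $E_{11}$ in the second.
\end{proof}

\section{Describing complete intersection quiver settings with forbidden
descendants}\label{sec:main}

The step RV is not among the operations that define descendants, so we need to
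know how it affects a minimal setting that is not a C.I. Call a setting
\emph{isolated} if it is admissible and not a C.I., but all its nontrivial local
quivers are C.I.

\begin{lem}\label{lem:isolated}
Let $p$ be a bridge of an isolated setting $Q$. Then
\begin{itemize}
\item[(a)] $Q/p$ is isolated and has as many loops as $Q$;
\item[(b)] $p$ is a single arrow.
\end{itemize}
\end{lem}

\begin{proof}
(a) Identify the quotients of $Q$ and $Q/p$ by Lemma \ref{lem:RV}. The setting
$Q/p$ is not a C.I., so it is admissible by Lemma \ref{lem:adm}. By Theorem
\ref{thm:local}, the set of points whose local ring is not a complete
intersection equals $Z(Q)$ and contains $Z(Q/p)$. Both sets are closed and
irreducible, and $Q/p$ has at least as many loops as $Q$. Hence $Z(Q/p)=Z(Q)$,
which proves both claims.

(b) Take a counterexample of minimal size, with bridge
$p\colon x\to h_1\to\dots\to h_r\to y$ and $r\ge1$. No bridge $p'$ has all its
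vertices in $V_y$. Indeed, all arrows created by contracting $p'$ would start in
the image of $V_y$. So $p$ would remain a bridge of $Q/p'$, which is isolated by
(a) and has smaller size.

As in Lemma \ref{lem:adm}, there are arrows $u\to h_1$ and $h_r\to w$ with
$u\in V_y$ and $w\in V_x$. By (a), contracting $p$ creates no loop, so $u\ne y$
and $w\ne x$. Let $T=Q/p$, with dimension vector $\alpha'$. The only arrow
leaving $V_x$ starts at $x$, so there is a path from $w$ to $x$ inside $V_x$.
Together with the new arrow $z\to w$ it forms a cycle of $T$ of length at least
two. Let $\beta$ be its characteristic vector.

By (a), $T[\beta]$ is a C.I. It is rooted at $\beta$. Indeed, its other vertices
are vectors vanishing at $z$, so $i,o\ge0$ there by \eqref{eq:io} and Lemma
\ref{lem:detect}. Its big vertices are elementary vectors at big vertices of
$T$, so $i,o\ge1$ there.

Put $W=V_y\setminus\{y\}$. In $T-z$ no arrow enters $W$, and $h_1$ receives
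arrows only from $W$. So $h_1$ lies on no cycle of $T-z$, and $\epsilon_{h_1}$
is a vertex of $T[\beta]$. By Lemma \ref{lem:adm} it has $i,o\ge1$. Let $\gamma$
be a vertex of $T[\beta]$ whose support contains $u$. Then
$\supp\gamma\subseteq W$, and $T[\beta]$ has an arrow
$\gamma\to\epsilon_{h_1}$. Lemma \ref{lem:rooted} gives
$e^-(\epsilon_{h_1})=1$, so $i(\gamma)=0$ by \eqref{eq:e}. By \eqref{eq:io} this
means $-\chi(\alpha'-\gamma,\gamma)=1$ in $T$.

The contraction does not alter the arrows ending in $W$ or the dimensions at
their endpoints. Hence $\gamma$ is simple for $Q$, and
$-\chi(\alpha-\gamma,\gamma)=1$ in $Q$. By the dual of Lemma \ref{lem:detect},
$Q$ has a bridge whose vertices, except the first, lie in $W$. Its first vertex
lies in $V_y$, since every arrow ending in $W$ starts there. We have excluded
such a bridge.
\end{proof}

We can now prove the two main results.

\begin{thm}\label{thm:main}
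A quiver setting $(Q,\alpha)$ with arbitrary dimension vector is a C.I. if and
only if neither G1 nor G2 is a descendant of it.
\end{thm}

\begin{proof}
The settings G1 and G2 are not C.I., so they are not descendants of a C.I.
Conversely, let $Q$ not be a C.I. We may replace it by a descendant of minimal
size that is not a C.I. If all its vertices are small, Theorem \ref{thm:joo}
applies. Assume that it has a big vertex.

By minimality $Q$ is weakly C.I. Any weakly C.I. setting that is not a C.I. is
strongly connected and prime, and has no loops at small vertices. If $Q$ has one
vertex, then by Proposition \ref{prop:examples} it is none of $n$, $n^\circ$,
$2^{\circ\circ}$. So it is tight, and Theorem \ref{thm:tight} gives a
contradiction.

Hence $Q$ has at least two vertices. Both RI, and RIII followed by RI, lower the
size, so neither applies. Thus $Q$ is admissible, and therefore isolated. Let
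$p$ be a bridge. By Lemma \ref{lem:isolated}, $p$ is a single arrow, and $Q/p$
is isolated and still has a big vertex. For any other arrow $a$ of $Q$, the
arrow $p$ is a bridge of $Q-a$, and $(Q/p)-a=(Q-a)/p$. This setting is a C.I. by
Lemma \ref{lem:RV}. So $Q/p$ is again weakly C.I.

Repeating this, we reach an isolated, weakly C.I. setting with a big vertex and
without bridges. It is tight by Proposition \ref{prop:tight}. By Theorem
\ref{thm:tight} it is a C.I., a contradiction.
\end{proof}

\begin{thm}\label{thm:list}
Let $(Q,\alpha)$ be a strongly connected prime setting with a vertex of
dimension at least two, to which none of RI, RII, RIII and RV applies. Then it
is a C.I. if and only if it is one of
\[
n,\quad n^\circ,\quad 2^{\circ\circ},\qquad F_1(n),\dots,F_4(n),\qquad
E_1,\dots,E_{11},
\]
where $n\ge2$.
\end{thm}

\begin{proof}
These settings are C.I. by Proposition \ref{prop:examples}. Conversely, let $Q$
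be a C.I. satisfying the hypotheses, other than $n$, $n^\circ$ and
$2^{\circ\circ}$. It is tight, by Proposition \ref{prop:tight} or, if it has one
vertex, by the paragraph preceding that proposition. So Theorem \ref{thm:tight}
applies.
\end{proof}

\begin{rem}
Theorems \ref{thm:list} and \ref{thm:joo} give a finite test. Split a setting
into strongly connected prime factors and apply RI--RV for as long as possible,
splitting again when needed. Use RIV only on factors whose vertices are all
small, and follow each RIII by RI. The size drops at every stage. The original
setting is a C.I. if and only if each remaining factor is a small vertex without
loops or appears in Theorem \ref{thm:list}. In particular the answer does not
depend on the characteristic.
\end{rem}

\begin{rem}
By \cite[Theorem 4.1]{AL}, a moduli space of $\theta$-semistable quiver
representations is \'etale locally the quotient of the local quiver setting of
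the point considered (see \cite{Dm} for positive characteristic). So it is a
local complete intersection at a point if and only if that setting has no G1 or
G2 descendant. In that case it is \'etale locally a product of an affine space,
toric complete intersections, and quotients of settings from Theorem
\ref{thm:list}.
\end{rem}

\end{document}
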